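# Two-term asymptotics for the diffusion coefficient of metastable expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgopyat and Wright proved that the diffusion coefficient of a generic metastable piecewise expanding map is $\mathbf D/\varepsilon+o(1/\varepsilon)$, where $\mathbf D$ comes from a Markov chain whose rates are the sizes of the holes. We remove their genericity and boundary assumptions, and find the correct rates in general. We then determine the second term, both for the diffusion coefficient and for the invariant measure. It is a combination of Birkhoff sums of length about $\log(1/\varepsilon)$ along the critical orbits. Our error term depends explicitly on the recurrence of these orbits, and we show that some such dependence is unavoidable.

## 1. Introduction

Let $T_0$ be a piecewise expanding interval map with invariant intervals $I_1,\dots,I_m$. Suppose that each carries a mixing absolutely continuous invariant probability measure (ACIM) $\mu_j$. Let $T_\varepsilon$ be a perturbation with a unique ACIM $\mu_\varepsilon$. The diffusion coefficient of an observable $A$ is
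$$D_\varepsilon(A)=\lim_{n\to\infty}\frac1n\operatorname{Var}_{\mu_\varepsilon}\Big(\sum_{k<n}A\circ T_\varepsilon^k\Big).$$

**Previous results.** Dolgopyat and Wright [DW, Theorem 2] proved that $\varepsilon D_\varepsilon(A)$ converges to the diffusion coefficient of the Markov chain with rates
$$\beta_{ij}=\lim_{\varepsilon\to0}\mu_i(T_\varepsilon^{-1}I_j)/\varepsilon\qquad(i\ne j).$$
Besides mixing and a condition giving a uniform Lasota–Yorke inequality, they assume the following, in their numbering.

- (II) No critical orbit lands on an *infinitesimal hole*, that is, a non-boundary point mapped by $T_0$ to a boundary point between two of the $I_j$.
- (III) The invariant densities are positive at the infinitesimal holes.
- (V) The boundary points do not move, and no holes are created near them.
- (VI) The chain is irreducible.

The limit of $\mu_\varepsilon$ was found by González-Tokman, Hunt and Wright [GHW]. They showed by example that their formula can fail without (V), and they posed the problem of characterizing the higher-order terms of $\mu_\varepsilon(I_j)$. Keller and Liverani [KL] gave first-order formulas for escape rates and two-state exchange rates.

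The results of [DW] have since been extended to random maps by González-Tokman and Peters [GP]; see also Marcondes and Vaienti [MV]. Bálint and Komálovics [BK] treat metastable states that shrink to a point. These extensions concern the leading order, in settings different from ours.

Finer results are known in other settings. For a mixing $T_0$ there are moduli of continuity for the density [K] and the diffusion coefficient [KHK]. For mixing unimodal maps, de Lima and Smania [dLS] relate the variation of the ACIM to Birkhoff sums along the critical orbit. Logarithmic second terms occur in escape rates of Markov examples [D, CKD]. To our knowledge, no second term was known in the theorems of [DW] and [GHW].

**What is new.**

1. Theorem 1 removes (II), (III) and (V), and weakens (VI). It also finds the limit of $D_\varepsilon(A)$ when all the $\mu_j(A)$ coincide, where [DW] gives only $o(1/\varepsilon)$.
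2. Theorem 2, the main result, gives the second term of $D_\varepsilon(A)$ and of $\mu_\varepsilon$ in the same generality, for $C^3$ families. It answers the question of [GHW] at the next order, up to an explicit recurrence error.
3. Theorem 3 shows that the new rates can differ from $\beta_{ij}$ and that the logarithmic term occurs. It also shows that the convergence in [DW] can be arbitrarily slow.

## 2. Setting and results

Let $I=[0,1]$. For small $\varepsilon\ge0$, let $0=c_0(\varepsilon)<c_1(\varepsilon)<\cdots$ be a finite partition of $I$ that is $C^2$ in $\varepsilon$. The map $T_\varepsilon:I\to I$ equals $f_r(\varepsilon,\cdot)$ on $(c_{r-1}(\varepsilon),c_r(\varepsilon))$. Each $f_r$ is jointly $C^2$ on a neighbourhood of its closed branch, and $|\partial_xf_r|\ge\lambda>1$. (Some regularity in $\varepsilon$ is already needed for the $\beta_{ij}$ to exist.) After decreasing $\lambda$ slightly, we extend the $f_r$ to all $x\in\mathbb R$, with bounded derivatives and the same lower bound.

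Write $L_\varepsilon$ for the transfer operator, $|\cdot|_1$ for the $L^1$ norm, and $\|g\|=\operatorname{var}g+|g|_\infty$ for the BV norm. We assume:

**(H1)** $I$ is partitioned into $T_0$-invariant intervals $I_1,\dots,I_m$. Each carries a unique ACIM $\mu_j=\phi_j\,dx$, and $\mu_j$ is mixing.

**(H2)** There are $C$ and $\theta<1$ such that $\|L_\varepsilon^ng\|\le C\theta^n\|g\|+C|g|_1$ for all $n$, all $g\in BV$ and all small $\varepsilon\ge0$.

Both hold in the setting of [DW]. Condition (H2) is automatic if $\lambda>2$.

### The leading term

**Theorem 1.** *Assume (H1) and (H2).*

*(a) The limits*
$$\Gamma_{ij}=\lim_{n\to\infty}\frac1n\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0+}\mu_i(T_\varepsilon^{-n}I_j)$$
*exist, and $\Gamma$ is a Markov generator. Under (II) and (V), $\Gamma_{ij}=\beta_{ij}$ for $i\ne j$.*

*For (b) and (c), assume also*

**(H3)** *$\Gamma$ has a unique stationary probability vector $p$.*

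*Put $\phi_*=\sum p_j\phi_j$ and $\mu_*=\phi_*dx$. Let $A\in BV$, normalized by subtracting a constant so that $\mu_*(A)=0$. Define a column vector $a$, a row vector $q$, a matrix $Y$ and a number $\mathbf D$ by*
$$a_j=\mu_j(A),\qquad q_j=p_ja_j,\qquad Y=\int_0^\infty(e^{t\Gamma}-\mathbf 1p)\,dt,\qquad \mathbf D=2qYa .$$

*(b) For small $\varepsilon>0$ there is a unique ACIM $\mu_\varepsilon=\phi_\varepsilon dx$. Moreover, $\phi_\varepsilon\to\phi_*$ in $L^1$ and $\varepsilon D_\varepsilon(A)\to\mathbf D$.*

*(c) If $a=0$, then $D_\varepsilon(A)\to\sum_jp_j\sigma_j^2$, where $\sigma_j^2$ is the diffusion coefficient of $A$ for $(T_0,\mu_j)$.*

Here $\mathbf D$ is the asymptotic variance of $a$ for the chain generated by $\Gamma$.

### The second term

A *one-sided point* is a pair $\omega=(z,\sigma)$ with *base* $z\in I$ and side $\sigma=\pm$, other than $(0,-)$ and $(1,+)$. Functions are evaluated at $\omega$ by one-sided limits. The map $T_0$ acts on one-sided points, reversing the side on decreasing branches. The orbit of $\omega$ stays in a single interval $I_{j(\omega)}$.

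Let $Z_0$ consist of the points $c_r(0)$ and the endpoints of the $I_j$. For each one-sided point based at $Z_0$ whose orbit returns to $Z_0$, add the bases of that orbit up to its first return. This gives a finite set $Z$. Every added point is mapped into $Z$ and eventually into $Z_0$. Hence
$$\text{a one-sided orbit that leaves } Z \text{ never returns to } Z. \tag{1}$$
We regard all points of $Z$ as partition points, the new ones being constant in $\varepsilon$. We write $z^\varepsilon$ for the partition point with $z^0=z$.

Let $V$ be the finite set of one-sided images of points of $Z$ that lie outside $Z$. Let $\Omega$ be the set of one-sided points based at $Z\cup V$. We call their orbits the *critical orbits*.

For $\omega\in\Omega$, let $z_k^\omega$ be the base of $T_0^k\omega$, and put
$$\Lambda_k^\omega=|(T_0^k)'(\omega)|,\qquad n_\omega=\min\{k:\varepsilon\Lambda_k^\omega\ge1\},\qquad S_\omega F=\sum_{k<n_\omega}F(T_0^k\omega).$$
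Thus $n_\omega\asymp\log(1/\varepsilon)$.

To measure recurrence, let $d(x)=\operatorname{dist}(x,Z\setminus\{x\})$. This is always positive, so exact hits of $Z$ do not count as close approaches. For a small constant $\kappa>0$, fixed in Section 5, put
$$N_\omega=\min\{k:\varepsilon\Lambda_k^\omega\ge\kappa\,d(z_k^\omega)\},\qquad \rho(\varepsilon)=\max_{\omega\in\Omega}\frac1{\varepsilon\Lambda^\omega_{N_\omega}} .$$
Since $N_\omega\to\infty$, we always have $\rho(\varepsilon)=o(1/\varepsilon)$. If $\inf_{\omega,k}d(z_k^\omega)>0$, then $\rho$ is bounded.

Call a function *piecewise Hölder* if it is Hölder on each component of $I\setminus Z$.

**Theorem 2.** *Assume (H1)–(H3), and let the $f_r$ be $C^3$. Let $A\in BV$ with $\mu_*(A)=0$.*

*(a) We have*
$$D_\varepsilon(A)=\frac{\mathbf D}{\varepsilon}+O\Big(\log\frac1\varepsilon+\rho\Big),\qquad |\phi_\varepsilon-\phi_*|_1=O\Big(\varepsilon\log\frac1\varepsilon+\varepsilon\rho\Big).$$

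*(b) There are column vectors $J_\omega=(J_{i\omega})_i$, given by (15) and depending only on the family $T_\varepsilon$, with the following property. Put*
$$\bar J_\omega=pJ_\omega,\qquad \alpha_\omega=2qYJ_\omega+2\bar J_\omega\,(Ya)_{j(\omega)} .$$
*If $A$ is also piecewise Hölder, then*
$$\boxed{\,D_\varepsilon(A)=\frac{\mathbf D}{\varepsilon}+\sum_{\omega\in\Omega}\big(\alpha_\omega S_\omega A-\bar J_\omega\,\mathbf D\,n_\omega\big)+O(\rho(\varepsilon)).\,}$$
*For every piecewise Hölder $F$, including $F=1_{I_j}$,*
$$\mu_\varepsilon(F)=\mu_*(F)+\varepsilon\sum_{\omega\in\Omega}\bar J_\omega\,S_\omega\big(F-\mu_*(F)\big)+O(\varepsilon\rho(\varepsilon)). \tag{2}$$

Call an orbit in $I_j$ *typical* if its Birkhoff averages of $A$, of $\log|T_0'|$, and of $\log^+(1/(ld))$ for each $l\in\mathbb N$ converge to their $\mu_j$-means. Lebesgue almost every orbit is typical. For a typical critical orbit put $\nu_\omega=\mu_{j(\omega)}$. For an eventually periodic one, let $\nu_\omega$ be the average over its one-sided cycle.

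**Corollary.** *In the setting of Theorem 2(b), suppose that each critical orbit is eventually periodic or typical. Put*
$$\mathbf D_1=\sum_\omega\frac{\alpha_\omega\nu_\omega(A)-\bar J_\omega\mathbf D}{\nu_\omega(\log|T_0'|)},\qquad p_j'=\sum_\omega\frac{\bar J_\omega(1_{j(\omega)=j}-p_j)}{\nu_\omega(\log|T_0'|)} .$$
*If all critical orbits are eventually periodic, then*
$$D_\varepsilon(A)=\frac{\mathbf D}\varepsilon+\mathbf D_1\log\frac1\varepsilon+O(1),\qquad \mu_\varepsilon(I_j)=p_j+p_j'\,\varepsilon\log\frac1\varepsilon+O(\varepsilon).$$
*Otherwise these expansions hold with errors $o(\log\frac1\varepsilon)$ and $o(\varepsilon\log\frac1\varepsilon)$, as $\log\frac1\varepsilon\to\infty$ along a set of density one.*

### Sharpness

For the examples we use the interval $[-1,1]$, with $I_1=[-1,0]$, $I_2=[0,1]$ and $A(x)=\operatorname{sign}x$. For $s\in\{0\}\cup[\frac13,\frac12]$, let $T_{\varepsilon,s}$ be the odd map given by
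$$T_{\varepsilon,s}(x)=\begin{cases}3x,&0\le x<\frac13,\\ 3x-1-\varepsilon,&\frac13<x<\frac23,\\ 3x-2+\varepsilon,&\frac23<x<\frac{2+s}3,\\ 3x-2,&\frac{2+s}3<x\le1.\end{cases}$$
All hypotheses of [DW] other than (II) hold. Condition (II) holds if $s=0$ or $s$ is not a triadic rational. In every case $\beta_{12}=\beta_{21}=\frac13$, so the hole sizes predict $\varepsilon D_\varepsilon(A)\to3$.

**Theorem 3.**

*(a) For $s=0$, we have $D_\varepsilon(A)=3/\varepsilon-2\log_3(1/\varepsilon)+O(1)$.*

*(b) For $s=\frac13$, we have $\varepsilon D_\varepsilon(A)\to9/4$.*

*(c) Let $\eta(\varepsilon)>0$ tend to $0$ as $\varepsilon\to0$. There is an $s$ satisfying (II) such that $|\varepsilon D_\varepsilon(A)-3|>\eta(\varepsilon)$ along a sequence $\varepsilon\to0$.*

## 3. An exact reduction to an $m\times m$ matrix

Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$. Write $L=L_\varepsilon$ and
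$$\chi_j=1_{I_j},\qquad \ell_j(g)=\int\chi_jg,\qquad Pg=\sum_j\ell_j(g)\phi_j,\qquad Q=1-P .$$
We regard $\ell(g)$ as a row vector.

We use two standard consequences of (H1) and (H2); see [HK]. First, $PL_0=L_0P=P$ and $\|L_0^n-P\|\le C\theta^n$, after increasing $\theta<1$. Second, for $g\in L^1$ the Cesàro averages of $L^ng$ converge in $L^1$ to a fixed point of $L$ in BV.

The next estimate goes back to [K].

**Lemma 4.** *Let $F_0,F_1$ be $C^2$ maps on a compact interval $W$, with $|F_t'|\ge1$ and $|F_1-F_0|_{C^1}\le\delta$. Let $W_0,W_1\subset W$ be intervals with $|W_0\triangle W_1|\le\delta$. For $g\in BV$ and bounded measurable $\Theta$,*
$$\Big|\int_{W_1}g\cdot\Theta\circ F_1-\int_{W_0}g\cdot\Theta\circ F_0\Big|\le C\delta\|g\|\,|\Theta|_\infty .$$
*The constant depends only on $|W|$ and the $C^2$ norms of the $F_t$.*

*Proof.* Let $\Phi$ be a primitive of $\Theta$, so that $\Theta\circ F_t=(\Phi\circ F_t)'/F_t'$ almost everywhere. Replacing $W_1$ by $W_0$, and $1/F_1'$ by $1/F_0'$, causes an error of the allowed size. What remains is $\int_{W_0}(g/F_0')(\Phi\circ F_1-\Phi\circ F_0)'$. Integrate by parts and use $|\Phi\circ F_1-\Phi\circ F_0|\le\delta|\Theta|_\infty$. ∎

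Applying this to each branch gives
$$|(L-L_0)g|_1\le C\varepsilon\|g\|. \tag{3}$$

Let $C_1$ bound all $|c_r'|$ and $|\partial_\varepsilon f_r|$. Fix $K>\max(C_1,C_1/(\lambda-1))$, and put
$$U=\{x\in I:\operatorname{dist}(x,Z)\le K\varepsilon\},\qquad \Delta_j=\chi_j\circ T_\varepsilon-\chi_j .$$
If $x\in I_i\setminus U$, the $K\varepsilon$-neighbourhood of $x$ lies in $I_i$ and in one branch of $T_0$. Its $T_0$-image lies in $I_i$ and contains $T_\varepsilon x$. So $\Delta_j$ vanishes off $U$, and
$$\ell_j((L-1)g)=\int\Delta_jg=O(\varepsilon|g|_\infty). \tag{4}$$

The following lemma is a Schur complement reduction. The fast part is invertible uniformly in $\varepsilon$, even though the spectral gap of $L$ closes.

**Lemma 5.** *The norms $\|(QL)^n\|$ decay exponentially, uniformly in $\varepsilon$. Put*
$$R=(1-QL)^{-1},\qquad h_i=R\phi_i,\qquad G_{ij}=\int\Delta_jh_i .$$
*Then $\ell_j(h_i)=\delta_{ij}$, $Q(1-L)h_i=0$ and $G\mathbf 1=0$. For all $g\in BV$ and $n\ge1$,*
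$$g=\sum_j\ell_j(g)h_j+RQ(1-L)g, \tag{5}$$
$$\|h_i-L^n\phi_i\|\le C(\theta^n+n\varepsilon). \tag{6}$$

*Proof.* Let $g\in\ker P$. Telescoping (3) gives $|L^ng|_1\le C(\theta^n+n\varepsilon)\|g\|$. By (H2), $\|L^{2n}g\|\le C(\theta^n+n\varepsilon)\|g\|$.

On $\ker P$ we have $QL=L-P(L-L_0)$, and the last operator has BV norm $O(\varepsilon)$. Hence
$$\|(QL)^{2n}g\|\le(C\theta^n+C_n\varepsilon)\|g\|.$$
Fix $n$ large and then take $\varepsilon$ small, so that this factor is at most $\frac12$. Since $QL$ maps BV into $\ker P$, the exponential decay follows.

The equation $h_i=\phi_i+QLh_i$ gives $Ph_i=\phi_i$ and $Q(1-L)h_i=0$. We have $G\mathbf 1=0$ because $\sum_j\Delta_j=0$. Applying $R$ to the identity $1-QL=P+Q(1-L)$ gives (5).

Finally, take $g=L^n\phi_i$ in (5). By (4), $\ell_j(g)=\delta_{ij}+O(n\varepsilon)$. By (H2) and (3),
$$\|(1-L)g\|=\|L^n(L_0-L)\phi_i\|\le C(\theta^n+\varepsilon).$$
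This gives (6). ∎

Since $|L^n\phi_i-\phi_i|_1\le Cn\varepsilon$, taking $n$ to be a large multiple of $\log(1/\varepsilon)$ in (6) gives
$$|h_i-\phi_i|_1=O(\varepsilon\log(1/\varepsilon)). \tag{7}$$

## 4. Proof of Theorem 1

**(a)** Let $\Pi_n(\varepsilon)$ be the stochastic matrix with entries $\mu_i(T_\varepsilon^{-n}I_j)$. Then $\Pi_n(0)$ is the identity.

Consider the points with a given itinerary of length $n$ that land in $I_j$. They form an intersection of $n+1$ intervals whose endpoints are $C^1$ in $\varepsilon$. The $\mu_i$-measure of this set is $(\Phi(x_+)-\Phi(x_-))^+$, where $x_+$ is a minimum and $x_-$ a maximum of $C^1$ functions, and $\Phi$ is the distribution function of $\mu_i$. Since $\phi_i\in BV$, the function $\Phi$ is Lipschitz and has one-sided derivatives everywhere. So the right derivative $\Pi_n'(0)$ exists. Its rows sum to zero and its off-diagonal entries are nonnegative.

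The entries of $\Pi_{n+1}-\Pi_n$ are $\int\Delta_jL^n\phi_i$. Put $B_n=\Pi_{n+1}'(0)-\Pi_n'(0)$. By (4) and (6),
$$\limsup_{\varepsilon\to0}|G/\varepsilon-B_n|\le C\theta^n .$$
Hence $(B_n)$ is Cauchy, and its limit $\Gamma$ satisfies
$$\Gamma_{ij}=\lim_{\varepsilon\to0}\frac{G_{ij}}\varepsilon=\lim_{n\to\infty}\lim_{\varepsilon\to0}\frac1\varepsilon\int\Delta_jL^n\phi_i . \tag{8}$$
Averaging gives $\Gamma=\lim\Pi_n'(0)/n$, which is a Markov generator.

Now assume (II) and (V). Let $\mathcal C^+$ be the union of the forward images $T_0^k\mathcal C_0$, $k\ge1$, of the original critical set $\mathcal C_0$. As in [DW], both one-sided values are included.

The preimages $y$ of a point $x\notin\mathcal C^+$ are noncritical and lie outside $\mathcal C^+$. The jump of $\phi_i$ at $x$ is the sum of its jumps at these $y$, each divided by $T_0'(y)$. So the sum of the absolute jumps off $\mathcal C^+$ is at most $\lambda^{-1}$ times itself, and $\phi_i$ is continuous off $\mathcal C^+$.

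By induction on $n$, for each $x\notin\mathcal C^+$ we get $L_\varepsilon^n\phi_i(x')\to\phi_i(x)$ as $(\varepsilon,x')\to(0,x)$. By (V), $\Delta_j$ is supported within $O(\varepsilon)$ of the infinitesimal holes. By (II), these lie outside $\mathcal C^+$. Thus $\int\Delta_jL^n\phi_i=\int\Delta_j\phi_i+o(\varepsilon)$, and (8) gives $\Gamma_{ij}=\beta_{ij}$ for $i\ne j$.

**(b)** Under (H3),
$$Y\mathbf 1=0,\qquad pY=0,\qquad -\Gamma Y=-Y\Gamma=\mathrm{Id}-\mathbf 1p .$$
So $\Gamma$ is invertible on row vectors with zero sum. By (8), $G$ is also invertible there, with inverse $O(1/\varepsilon)$.

By (4) and (5), every fixed point $g$ of $L$ satisfies $g=\sum\ell_j(g)h_j$ and $\ell(g)G=0$. The fixed space is therefore one-dimensional, and
$$\phi_\varepsilon=\sum_jp_j^\varepsilon h_j,\qquad p^\varepsilon G=0,\qquad p_j^\varepsilon=\mu_\varepsilon(I_j)\to p_j .$$
By (7), $\phi_\varepsilon\to\phi_*$ in $L^1$.

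Put $\bar A=A-\mu_\varepsilon(A)$ and $g_A=\bar A\phi_\varepsilon$. Let $y$ be the row vector with zero sum that solves
$$-(yG)_j=\ell_j(g_A)+\int\Delta_jRQg_A=\ell_j(g_A)+O(\varepsilon). \tag{9}$$
Then $u=\sum y_jh_j+RQg_A$ satisfies $(1-L)u=g_A$, as one checks by applying $Q$ and each $\ell_j$.

The variance of the $n$th Birkhoff sum, divided by $n$, is
$$2\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)\int\bar AL^kg_A-\int\bar Ag_A=2\int\bar A\Big(u-\frac1n\sum_{k=1}^nL^ku\Big)-\int\bar Ag_A .$$
The Cesàro average tends to a multiple of $\phi_\varepsilon$, and $\int\bar A\phi_\varepsilon=0$. We obtain the exact formula
$$D_\varepsilon(A)=2\sum_jy_j\int\bar Ah_j+\Big[2\int\bar A\,RQg_A-\int\bar Ag_A\Big]. \tag{10}$$
The bracket is $O(1)$. Since $\ell(g_A)\to q$, equations (8) and (9) give $\varepsilon y\to qY$. Also $\int\bar Ah_j\to a_j$. This proves (b).

**(c)** Let $a=0$. By (7), the numbers $\mu_\varepsilon(A)$, $\int\bar Ah_j$ and $\ell_j(g_A)$ are all $O(\varepsilon\log(1/\varepsilon))$. So $y=O(\log(1/\varepsilon))$, and the first term of (10) tends to zero.

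For each $n$, (3) gives $(QL)^nQg_A\to L_0^n(A\phi_*)$ in $L^1$. By Lemma 5 and dominated convergence, the bracket tends to
$$2\sum_{n\ge0}\int AL_0^n(A\phi_*)-\int A^2\phi_*=\sum_jp_j\sigma_j^2 .\qquad∎$$

## 5. Almost invariant densities

In this section and the next, the $f_r$ are $C^3$. Put $\tau=\varepsilon\rho=\max_\omega1/\Lambda^\omega_{N_\omega}$.

We require $\kappa\sup|T_0'|\le1$. Then $\varepsilon\Lambda^\omega_{N_\omega}<1$ by minimality of $N_\omega$. Consequently
$$\varepsilon\le\tau\to0,\qquad 0\le n_\omega-N_\omega\le1+\frac{\log\rho}{\log\lambda}\le C\rho . \tag{11}$$

**Proposition 6.** *For each $i$ there are functions $\tilde h_i\in BV$, and constants $\Gamma'_{ij}$ and $J_{i\omega}$ independent of $\varepsilon$, such that:*

- *(P1) $\|(L-1)\tilde h_i\|=O(\tau)$;*
- *(P2) $\int\Delta_j\tilde h_i=\varepsilon\Gamma'_{ij}+O(\varepsilon\tau)$;*
- *(P3) $|\tilde h_i-\phi_i|_1=O(\varepsilon\log(1/\varepsilon)+\tau)$;*
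- *(P4) $\int F\tilde h_i=\mu_i(F)+\varepsilon\sum_\omega J_{i\omega}S_\omega F+O(\tau)$ for every piecewise Hölder $F$.*

The construction first moves the jumps of $\phi_i$, so that its failure to be invariant is concentrated near a finite set. We follow this defect through the dynamics at scale $\varepsilon$ near that set, and then along the critical orbits. The number $\varepsilon J_{i\omega}$ is, to first order, the signed mass sent along the orbit of $\omega$ in each time step.

Fix $i$ and write $\phi=\phi_i$.

### Step 1. The structure of $\phi$

This step adapts the saltus decomposition of Baladi [B]. Extend functions by zero outside $I$. Let $\partial$ denote the distributional derivative, and let $H_x=1_{(x,\infty)}$. For $\omega=(z,\sigma)$ with $z\in Z$, write $\omega^\varepsilon=(z^\varepsilon,\sigma)$.

Differentiating $Lg$ branch by branch gives
$$\partial(Lg)=(T_\varepsilon)_*\Big(\frac{(\partial g)^\circ}{T_\varepsilon'}\Big)+L\big(g\,(1/T_\varepsilon')'\big)dx+\sum_{\omega=(z,\sigma),\,z\in Z}\frac{\sigma g(\omega^\varepsilon)}{T_\varepsilon'(\omega^\varepsilon)}\,\delta_{T_\varepsilon(\omega^\varepsilon)} . \tag{12}$$
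Here $(\partial g)^\circ$ is the restriction of $\partial g$ to the complement of the partition points, and $(1/T_\varepsilon')'$ is computed on each branch.

Apply (12) to $\phi=L_0\phi$. The operator $\nu\mapsto(T_0)_*(\nu/T_0')$ contracts total variation by $1/\lambda$. It preserves both atomic and nonatomic measures. We can therefore solve for each part of $\partial\phi$ by iteration.

By (1), the atomic part of $\partial\phi$ off $Z$ is $\sum_{v\in V}\sum_{k\ge0}s_{v,k}\delta_{v_k}$, where
$$v_k=T_0^kv,\qquad s_{v,k}=\frac{s_v}{(T_0^k)'(v)},\qquad s_v=\sum_{\substack{\omega=(z,\sigma),\ z\in Z\\ T_0\omega\text{ based at }v}}\frac{\sigma\phi(\omega)}{T_0'(\omega)} .$$

The nonatomic part is $\phi'dx$, where
$$\phi'=\sum_{n\ge0}\tilde L^nL_0\big(\phi\,(1/T_0')'\big),\qquad \tilde Lg=L_0(g/T_0').$$
We claim that $\phi'\in BV$. On each branch $W$ of $T_0^n$, use the inequality $\operatorname{var}(g1_W)\le2\operatorname{var}_Wg+2|W|^{-1}\int_W|g|$. This gives
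$$\operatorname{var}\tilde L^ng\le2\lambda^{-2n}\operatorname{var}g+C_n|g|_1 .$$
Also $|\tilde L^ng|_1\le\lambda^{-n}|g|_1$. So $\tilde L$ has spectral radius less than one on BV, which proves the claim.

With $\psi(x)=\int_0^x\phi'$, and with $s_z$ the jump of $\phi$ at $z\in Z$, we have
$$\phi=\psi+\sum_{z\in Z}s_zH_z+\sum_{v\in V}\sum_{k\ge0}s_{v,k}H_{v_k}.$$

### Step 2. The dynamics at scale $\varepsilon$

Put $K'=K\sup|\partial_xf_r|+C_1$. Define
$$X=(Z\cup V)\times[-K',K'],\qquad X_0=Z\times[-K,K],\qquad \pi_\varepsilon(z,y)=z+\varepsilon y .$$
In both $X$ and $X_0$ we keep only $y\ge0$ over $z=0$, and only $y\le0$ over $z=1$. Then $\pi_\varepsilon$ is injective, $\pi_\varepsilon X_0=U$, and $T_\varepsilon U\subset\pi_\varepsilon X$.

Consider $\hat T_\varepsilon=\pi_\varepsilon^{-1}T_\varepsilon\pi_\varepsilon:X_0\to X$. Over $z$, its cut point is $\dot z+O(\varepsilon)$, where $\dot z=\frac{d}{d\varepsilon}z^\varepsilon|_{\varepsilon=0}$. Its branches are bounded in $C^2$, and are $O(\varepsilon)$-close in $C^1$ to those of the piecewise affine map
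$$\hat T(z,y)=\big(f_r(0,z),\ \partial_xf_r(0,z)\,y+\partial_\varepsilon f_r(0,z)\big).$$
Here $r$ is the branch to the right of $z$ if $y>\dot z$, and the branch to the left if $y<\dot z$. By Lemma 4,
$$\Big|\int_{X_0}g\cdot(\Theta\circ\hat T_\varepsilon-\Theta\circ\hat T)\,dy\Big|\le C\varepsilon\|g\|\,|\Theta|_\infty . \tag{13}$$

Up to finitely many points, $X\setminus X_0$ is the disjoint union of the *exit intervals*
$$\hat E_\omega=\{(z,y)\in X\setminus X_0:\sigma y>0\},\qquad \omega=(z,\sigma)\in\Omega .$$
Put $E_\omega=\pi_\varepsilon\hat E_\omega$.

**Lemma 7.** *If $\kappa$ is small enough, the following holds for all $\omega\in\Omega$ and $k<N_\omega$. The set $T_\varepsilon^kE_\omega$ is disjoint from $U$, lies in the same component of $I\setminus Z$ as $T_0^k\omega$, and is within $C\varepsilon\Lambda_k^\omega$ of $z_k^\omega$. Moreover, $\|L^{N_\omega}g\|\le C\tau\|g\|$ for every $g$ supported in $E_\omega$.*

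*Proof.* Drop $\omega$ from the notation and write $T_0^k\omega=(z_k,\sigma_k)$. For $x\in E_\omega$, put $x_k=T_\varepsilon^kx$ and $t_k=|x_k-z_k|$. Let $C_2=2(K'+C_1/(\lambda-1))$, and require $3C_2\kappa\le1$. We prove by induction on $k\le N$ that:

1. $t_k\le C_2\varepsilon\Lambda_k$;
2. if $z_k\in Z$, then $\sigma_k(x_k-z_k)>K\varepsilon$.

Both statements hold for $k=0$. Suppose they hold up to some $k<N$. Since $\varepsilon\Lambda_k<\kappa d(z_k)$, both $t_k$ and $K\varepsilon$ are at most $d(z_k)/3$. Together with statement 2, this shows that $x_k\notin U$ and that $x_k$ lies in the same component of $I\setminus Z$ as $(z_k,\sigma_k)$.

The two orbits therefore use the same branch $f_r$. By Taylor's formula,
$$\frac{t_{k+1}}{\Lambda_{k+1}}\le\frac{t_k}{\Lambda_k}(1+Ct_k)+\frac{C_1\varepsilon}{\Lambda_{k+1}} .$$
We have $\sum_{l\le k}t_l\le C_2\kappa\lambda/(\lambda-1)$. So $\prod_{l\le k}(1+Ct_l)\le2$ if $\kappa$ is small, and we now fix such a $\kappa$. Iterating the inequality gives statement 1 at time $k+1$.

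If $z_{k+1}\in Z$, then $z_k\in Z$ by (1). Hence
$$\sigma_{k+1}(x_{k+1}-z_{k+1})\ge\lambda t_k-C_1\varepsilon>K\varepsilon .$$
This completes the induction.

It follows that $T_\varepsilon^N$ is a diffeomorphism on $E_\omega$. Since $\sum_{k<N}\varepsilon\Lambda_k\le C$, the function $\log(|(T_\varepsilon^N)'|/\Lambda_N)$ has bounded supremum and bounded variation on $E_\omega$. Thus $\|L^Ng\|\le C\|g\|/\Lambda_N\le C\tau\|g\|$. ∎

### Step 3. Moving the jumps

Let $v\in V$, and let $r_k$ be the branch containing $v_k$. The inverse branches contract by $1/\lambda$. The contraction principle on bounded sequences therefore gives points $v_k^\varepsilon$ with
$$v_{k+1}^\varepsilon=f_{r_k}(\varepsilon,v_k^\varepsilon),\qquad |v_k^\varepsilon-v_k|\le\frac{C_1\varepsilon}{\lambda-1}\le K\varepsilon .$$
Expanding the recursion to first order and solving backwards gives
$$v_0^\varepsilon=v+\varepsilon\xi_v+O(\varepsilon^2),\qquad \xi_v=-\sum_{k\ge0}\frac{\partial_\varepsilon f_{r_k}(0,v_k)}{(T_0^{k+1})'(v)} .$$
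This series is familiar from linear response theory [BS].

Write $N_v=N_{(v,\pm)}$. Define, on $I$,
$$\tilde\phi=\psi+\sum_{z\in Z}s_zH_{z^\varepsilon}+\sum_{v\in V}\sum_{k<N_v}s_{v,k}H_{v_k^\varepsilon}.$$
The omitted jumps have total size $O(\tau)$, so $|\tilde\phi-\phi|_1=O(\tau)$.

For $k<N_v$ we have $d(v_k)>\varepsilon/\kappa\ge3K\varepsilon$. So $v_k^\varepsilon$ lies outside $U$, in the same component of $I\setminus Z$ as $v_k$. It follows that $T_\varepsilon v_k^\varepsilon=v_{k+1}^\varepsilon$, and that for $z\in Z$ and $x\in I$,
$$\tilde\phi(x)=\phi(z,\pm)+O(\tau)\quad\text{if } |x-z|\le K\varepsilon\text{ and }\pm(x-z^\varepsilon)>0 . \tag{14}$$

**Claim.** *We have $\|(L-1)\tilde\phi-\zeta_\varepsilon\|=O(\tau)$, where*
$$\zeta_\varepsilon=\sum_{\omega=(z,\sigma),\,z\in Z}\sigma\phi(\omega)\Big(\frac{H_{T_\varepsilon(\omega^\varepsilon)}}{T_0'(\omega)}-H_{z^\varepsilon}\Big)-\sum_{v\in V}s_vH_{v_0^\varepsilon}.$$

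To prove this, compute $\partial((L-1)\tilde\phi)$ from (12). There are three contributions.

*The absolutely continuous part.* Its density is
$$L\big(\phi'/T_\varepsilon'+\tilde\phi\,(1/T_\varepsilon')'\big)-L_0\big(\phi'/T_0'+\phi\,(1/T_0')'\big).$$
The two arguments differ by $O(\tau)$ in $L^1$, and the second is a fixed BV function. By (3), the density is $O(\tau)$ in $L^1$.

*The atoms along the orbit of $v$.* These are
$$\sum_{k<N_v}s_{v,k}\Big(\frac{\delta_{v^\varepsilon_{k+1}}}{T_\varepsilon'(v_k^\varepsilon)}-\delta_{v_k^\varepsilon}\Big).$$
We have $s_{v,k}/T_\varepsilon'(v_k^\varepsilon)=s_{v,k+1}(1+O(\varepsilon))$ and $s_{v,N_v}=O(\tau)$. So the sum telescopes to $-s_v\delta_{v_0^\varepsilon}$, up to total variation $O(\tau)$.

*The atoms at partition points and their images.* By (14), these give the derivative of the first sum in $\zeta_\varepsilon$, up to total variation $O(\tau)$.

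Integrating from $-\infty$ proves the claim, on all of $\mathbb R$.

Since $(L-1)\tilde\phi\to0$ in $L^1$, the claim forces $\zeta_0=0$. In other words, the jumps of $\zeta_\varepsilon$ near each point of $Z\cup V$ sum to zero. So $\zeta_\varepsilon$ is supported in $\pi_\varepsilon X$.

The jumps of $\zeta_\varepsilon$ have fixed sizes. In the coordinate $y$, their positions converge at rate $O(\varepsilon)$. Hence there is a fixed step function $\hat\zeta_i$ on $X$ such that
$$|\zeta_\varepsilon\circ\pi_\varepsilon-\hat\zeta_i|_{L^1(X)}=O(\varepsilon).$$

### Step 4. Following the defect out of $U$

For $g$ supported in $U$, put $L_Ug=1_ULg$. By Lemma 7, a point that leaves $U$ stays outside for at least $\min_\omega N_\omega$ steps, and this number tends to infinity. So $L_U^ng=1_UL^ng$ for fixed $n$ and small $\varepsilon$.

By (H2) and $|U|=O(\varepsilon)$, we then have $\|L_U^ng\|\le C(\theta^n+\varepsilon)\|g\|$, with $C$ independent of $n$. Fixing $n$ large shows that the powers of $L_U$ decay exponentially, uniformly in $\varepsilon$. Therefore
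$$w=\sum_{n\ge0}L_U^n(1_U\zeta_\varepsilon),\qquad e_\omega=1_{E_\omega}(\zeta_\varepsilon+Lw)$$
are bounded in BV. Since $w=1_U(\zeta_\varepsilon+Lw)$, we have
$$(L-1)w=\sum_\omega e_\omega-\zeta_\varepsilon .$$

Iterate $\hat T$ on $X$, stopping as soon as the orbit is outside $X_0$. Let $\Theta_\omega$ be the indicator of the set of points whose orbit stops in $\hat E_\omega$. Then $\Theta_\omega=1_{\hat E_\omega}$ off $X_0$, and $\Theta_\omega\circ\hat T=\Theta_\omega$ almost everywhere on $X_0$. Define
$$J_{i\omega}=\int_X\Theta_\omega\,\hat\zeta_i\,dy . \tag{15}$$

Integrate the identity for $(L-1)w$ against $\Theta_\omega\circ\pi_\varepsilon^{-1}$. By (13),
$$\frac1\varepsilon\int e_\omega=\int_X\Theta_\omega\,(\zeta_\varepsilon\circ\pi_\varepsilon)+\int_{X_0}(w\circ\pi_\varepsilon)\big(\Theta_\omega\circ\hat T_\varepsilon-\Theta_\omega\circ\hat T\big)=J_{i\omega}+O(\varepsilon). \tag{16}$$
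No regularity of $\Theta_\omega$ is used. This is why periodic critical points and exact returns to the holes cause no difficulty.

### Step 5. Proof of Proposition 6

Set
$$\tilde h_i=\tilde\phi+w+\sum_\omega\sum_{k<N_\omega}L^ke_\omega .$$

*(P1).* Telescoping gives
$$(L-1)\tilde h_i=\big((L-1)\tilde\phi-\zeta_\varepsilon\big)+\sum_\omega L^{N_\omega}e_\omega .$$
This is $O(\tau)$ in BV, by the Claim and Lemma 7.

*(P2).* For $k<N_\omega$, the function $L^ke_\omega$ vanishes on $U$, so it contributes nothing to $\int\Delta_j\tilde h_i$.

The function $\hat\chi_j=\chi_j\circ\pi_\varepsilon$ does not depend on $\varepsilon$. By (4) and (16),
$$\int\Delta_jw=\ell_j\Big(\sum_\omega e_\omega-\zeta_\varepsilon\Big)=\varepsilon\Big(\sum_{j(\omega)=j}J_{i\omega}-\int_X\hat\chi_j\hat\zeta_i\Big)+O(\varepsilon^2).$$

Let $\hat\phi(z,y)=\phi(z,\pm)$ for $\pm(y-\dot z)>0$. By (14), $\tilde\phi\circ\pi_\varepsilon$ is within $O(\tau)$ of $\hat\phi$ in $L^1(X_0)$. By (13),
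$$\int\Delta_j\tilde\phi=\varepsilon\int_{X_0}\hat\phi\cdot(\hat\chi_j\circ\hat T-\hat\chi_j)\,dy+O(\varepsilon\tau).$$
Adding the last two formulas proves (P2).

*(P3).* The functions $w$ and $e_\omega$ have $L^1$ norm $O(\varepsilon)$. Also $N_\omega=O(\log(1/\varepsilon))$ and $|\tilde\phi-\phi|_1=O(\tau)$.

*(P4).* Let $\gamma>0$ be a Hölder exponent of $F$. For $k<N_\omega$, Lemma 7 and (16) give
$$\int FL^ke_\omega=\int e_\omega\,F\circ T_\varepsilon^k=\varepsilon J_{i\omega}F(T_0^k\omega)+O\big(\varepsilon^2+\varepsilon(\varepsilon\Lambda_k^\omega)^\gamma\big).$$
These errors sum to $O(\varepsilon)$. By (11), extending the main sum from $N_\omega$ to $n_\omega$ terms costs $O(\tau)$. Finally, $\int F(\tilde\phi+w)=\mu_i(F)+O(\tau)$. ∎

## 6. Proof of Theorem 2 and the Corollary

Put $\delta=\varepsilon\log(1/\varepsilon)+\tau$. Then $\delta^2=O(\tau)$, so a product of two $O(\delta)$ corrections can be absorbed into $O(\tau)$.

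Let $M_{ij}=\ell_j(\tilde h_i)$. By (P3), $M=\mathrm{Id}+O(\delta)$. By (5) and (P1), and then by (4) and (P2),
$$\Big\|\tilde h_i-\sum_jM_{ij}h_j\Big\|=O(\tau),\qquad MG=\varepsilon\Gamma'+O(\varepsilon\tau). \tag{17}$$
Comparing with (8) shows that $\Gamma'=\Gamma$.

**The invariant measure.** Put $\tilde p=p^\varepsilon M^{-1}$. Since $p^\varepsilon G=0$, we have $\tilde p\,\Gamma=O(\tau)$. Multiplying by $Y$ gives $\tilde p=cp+O(\tau)$, where $c=\tilde p\mathbf 1=1+O(\delta)$. Thus
$$\Big\|\phi_\varepsilon-c\sum_ip_i\tilde h_i\Big\|=O(\tau). \tag{18}$$
By (P3), $|\phi_\varepsilon-\phi_*|_1=O(\delta)$.

Integrating (18), and using (P4) with $F=1$, gives
$$c=1-\varepsilon\sum_\omega\bar J_\omega n_\omega+O(\tau).$$
Formula (2) now follows from (18) and (P4).

**The diffusion coefficient.** With $y$ as in (9), put
$$\tilde y=\varepsilon yM^{-1}=O(1),\qquad \tilde a_i=\int\bar A\tilde h_i .$$
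By (9), (10) and (17),
$$-\tilde y\,\Gamma=\ell(g_A)+O(\tau),\qquad \varepsilon D_\varepsilon(A)=2\tilde y\tilde a+O(\tau).$$
Multiplying the first relation by $Y$ gives $\tilde y=\ell(g_A)Y+(\tilde y\mathbf 1)p+O(\tau)$. Since $\int\bar A\phi_\varepsilon=0$, (18) gives $p\tilde a=O(\tau)$. Therefore
$$\varepsilon D_\varepsilon(A)=2\,\ell(g_A)\,Y\tilde a+O(\tau). \tag{19}$$

For every $A\in BV$ we have $\ell(g_A)=q+O(\delta)$ and $\tilde a=a+O(\delta)$. This proves part (a).

Now let $A$ be piecewise Hölder. Note that $\mu_\varepsilon(A)=O(\delta)$. By (P4), and by (2) with $F=A\chi_j$,
$$\tilde a=a+\varepsilon\sum_\omega J_\omega S_\omega A-\mu_\varepsilon(A)\mathbf 1+O(\tau),$$
$$\ell_j(g_A)=q_j+\varepsilon\sum_\omega\bar J_\omega\big(1_{j(\omega)=j}\,S_\omega A-n_\omega q_j\big)-\mu_\varepsilon(A)p_j+O(\tau).$$
Substitute these into (19). The terms containing $\mu_\varepsilon(A)$ vanish, because $Y\mathbf 1=0$ and $pY=0$. What remains is
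$$\varepsilon D_\varepsilon(A)=\mathbf D+\varepsilon\sum_\omega\big(\alpha_\omega S_\omega A-\bar J_\omega\mathbf D\,n_\omega\big)+O(\tau).$$
Dividing by $\varepsilon$ proves part (b). ∎

**Proof of the Corollary.** Put $t=\log(1/\varepsilon)$. For an eventually periodic orbit,
$$n_\omega=\frac{t}{\nu_\omega(\log|T_0'|)}+O(1),\qquad S_\omega A=n_\omega\nu_\omega(A)+O(1),$$
and $\inf_kd(z_k^\omega)>0$. If all critical orbits are of this kind, $\rho$ is bounded, and the first assertion follows.

For a typical orbit, the same two formulas hold with errors $o(t)$. It remains to bound $\rho$.

Suppose that $t\le t_1$ and $\rho(e^{-t})>l/\kappa$, where $l\in\mathbb N$. Then for some $\omega$ and some $k\le t_1/\log\lambda$,
$$\kappa\,d(z_k^\omega)\le e^{-t}\Lambda_k^\omega<\kappa/l .$$
For given $\omega$ and $k$, this confines $t$ to an interval of length $\log^+\big(1/(l\,d(z_k^\omega))\big)$. Hence the set of $t$ with $\rho(e^{-t})>l/\kappa$ has upper density at most
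$$\frac1{\log\lambda}\sum_\omega\nu_\omega\Big(\log^+\frac1{ld}\Big).$$
This tends to zero as $l\to\infty$, because $\log d$ is integrable for each $\nu_\omega$. So $\rho(e^{-t})\le\sqrt t$ on a set of density one, and Theorem 2 gives the result. ∎

## 7. Proof of Theorem 3

In these examples $\phi_j=\chi_j$, and the holes are $\pm(\frac13,\frac13+\frac\varepsilon3)$. A direct computation gives
$$(L-1)\phi_2=\tfrac13\big(1_{(-\varepsilon,0)}-1_{(1-\varepsilon,1)}-1_{(0,\varepsilon)}+1_{(s,s+\varepsilon)}\big). \tag{20}$$
By symmetry, $G_{12}=G_{21}$. Whenever $\Gamma_{21}>0$, we have $\ell(g_A)=(-\frac12,\frac12)$ and $\int\bar Ah_j=a_j$, where $a=(-1,1)^{\mathsf T}$. Then (9) and (10) give
$$D_\varepsilon(A)=1/G_{21}+O(1). \tag{21}$$

**(a)** Let $s=0$. By Theorem 1(a), $\Gamma_{12}=\Gamma_{21}=\frac13$. Hence
$$p=(\tfrac12,\tfrac12),\qquad qY=(-\tfrac34,\tfrac34),\qquad Ya=\tfrac32a,\qquad \mathbf D=3 .$$
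Here $Z=\{0,\pm\frac13,\pm\frac23,\pm1\}$ and $V$ is empty, so $\rho$ is bounded.

For $i=2$, the function $\zeta_\varepsilon$ is (20), in which the last two terms cancel. Over $0$ and $\pm1$, the map $\hat T$ is $y\mapsto3y$. By (15) and symmetry, the only nonzero coefficients are
$$J_{2,(0,-)}=J_{1,(0,+)}=\tfrac13,\qquad J_{2,(1,-)}=J_{1,(-1,+)}=-\tfrac13 .$$
These four one-sided points are fixed, and each has $n_\omega=\log_3(1/\varepsilon)+O(1)$.

For $\omega=(0,-)$ we find $\bar J_\omega=\frac16$ and $\alpha_\omega=0$. For $\omega=(1,-)$ we find $\bar J_\omega=-\frac16$ and $\alpha_\omega=-1$. In both cases $\alpha_\omega A(\omega)-\bar J_\omega\mathbf D=-\frac12$. The same holds for the two mirror points. Theorem 2 now gives (a).

**(b)** Let $s=\frac13$. The last interval in (20) covers the hole in $I_2$. For any fixed number of steps, its later images stay within $O(\varepsilon)$ of $\{0,1\}$. So do the other three intervals and their images.

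Thus, for fixed $n\ge1$ and small $\varepsilon$, the function $L^n\phi_2$ equals $\frac43$ on the hole in $I_2$ and vanishes on the other hole. By (8), $\Gamma_{21}=\frac49$. Now (21) gives (b).

**(c)** Restrict to $s\in\Sigma=[\frac25,\frac12]$. The parameters whose $T_0$-orbit reaches $\frac13$ are dense in $\Sigma$. Take such an $s$, with $T_0^ks=\frac13$. Its orbit meets no partition point before time $k$; in particular, hitting $\frac{2+s}3$ would make $s$ periodic.

For small $\varepsilon$, the map $T_{\varepsilon,s}^k$ sends $(s,s+\varepsilon)$ onto $\frac13+\varepsilon\,(b,b+3^k)$, where
$$b=\sum_{l<k}b_l\,3^{k-1-l},\qquad b_l\in\{-1,0,1\},\qquad b_0=-1 .$$
Since $-3^k/2<b<0$, this image covers the hole in $I_2$. The argument of (b) then gives
$$\Gamma_{21}=\tfrac13(1+3^{-k-1})>\tfrac13 . \tag{22}$$

Next we show that, for fixed small $\varepsilon$, the number $G_{21}(\varepsilon,s)$ is continuous in $s\in\Sigma$. The slopes equal $3$ and the branch lengths are bounded below, so (H2), (3) and Lemma 5 hold uniformly in $s$. Hence the series $h_2=\sum_n(QL)^n\phi_2$ converges uniformly in $s$. Each of its terms is $L^1$-continuous in $s$, because $L$ depends strongly continuously on $s$ as an operator on $L^1$.

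It follows that, for all large $l$, the set
$$\Sigma_l=\Big\{s\in\Sigma:\ \frac{G_{21}(\varepsilon,s)}\varepsilon-\frac13>\sqrt{\eta(\varepsilon)+\varepsilon}\ \text{ for some }\varepsilon\in(0,1/l)\Big\}$$
is open. By (22) it is dense. By Baire's theorem, $\bigcap_l\Sigma_l$ contains an irrational $s$.

For this $s$, condition (II) holds, so $G_{21}/\varepsilon\to\frac13$. By (21), along a sequence $\varepsilon\to0$,
$$3-\varepsilon D_\varepsilon(A)\ge\sqrt{\eta(\varepsilon)+\varepsilon}-C\varepsilon>\eta(\varepsilon).\qquad∎$$

## References

- [B] V. Baladi, *On the susceptibility function of piecewise expanding interval maps*, Comm. Math. Phys. 275 (2007).
- [BK] P. Bálint and Á. Komálovics, *ACIM instability of piecewise expanding maps through the lens of metastability*, arXiv:2609.11704.
- [BS] V. Baladi and D. Smania, *Linear response formula for piecewise expanding unimodal maps*, Nonlinearity 21 (2008).
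- [CKD] G. Cristadoro, G. Knight and M. Degli Esposti, *Follow the fugitive: an application of the method of images to open dynamical systems*, arXiv:1212.0673.
- [D] C. Dettmann, *Open circle maps: small hole asymptotics*, arXiv:1112.5390.
- [dLS] A. de Lima and D. Smania, *Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps*, arXiv:1503.01423.
- [DW] D. Dolgopyat and P. Wright, *The diffusion coefficient for piecewise expanding maps of the interval with metastable states*, arXiv:1011.5330.
- [GHW] C. González-Tokman, B. Hunt and P. Wright, *Approximating invariant densities of metastable systems*, arXiv:0905.0223.
- [GP] C. González-Tokman and J. Peters, *Jumping for diffusion in random metastable systems*, arXiv:2505.22996.
- [HK] F. Hofbauer and G. Keller, *Ergodic properties of invariant measures for piecewise monotonic transformations*, Math. Z. 180 (1982).
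- [K] G. Keller, *Stochastic stability in some chaotic dynamical systems*, Monatsh. Math. 94 (1982).
- [KHK] G. Keller, P. Howard and R. Klages, *Continuity properties of transport coefficients in simple maps*, Nonlinearity 21 (2008).
- [KL] G. Keller and C. Liverani, *Rare events, escape rates and quasistationarity: some exact formulae*, arXiv:0810.2229.
- [MV] D. Marcondes and S. Vaienti, *Metastability of random maps: a resolvent approach*, arXiv:2602.12400.
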